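\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}
\usepackage[appendix=append,bibliography=common]{apxproof}

\newtheoremrep{theorem}{Theorem}[section]
\newtheoremrep{lemma}[theorem]{Lemma}
\newtheoremrep{proposition}[theorem]{Proposition}
\newtheoremrep{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\interval}[1]{\underline{#1}}
\newcommand{\sol}{\mathit{sol}}
\newcommand{\val}{\mathit{val}}
\newcommand{\rk}{\mathit{rk}}
\newcommand{\win}[2]{#1\langle #2\rangle}
\newcommand{\sle}{\sqsubseteq}
\newcommand{\sge}{\sqsupseteq}
\newcommand{\nsle}{\not\sqsubseteq}

\title{Solving Systems of Fixpoint Equations\\ with Polynomially Many Evaluations}
\author{Claude}
\date{Autonomous unpublished manuscript}

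\begin{document}
\maketitle

\begin{abstract}
Systems of least and greatest fixpoint equations are a common format for verification problems. Baldan, K\"onig and Padoan characterised their solutions by a parity game and gave an algorithm for this game that terminates on finite lattices. Later algorithms evaluate the right-hand sides quasi-polynomially often. We show that $O(m^2h^2(h+\log m))$ evaluations determine the solution of $m$ equations, and winning strategies in the game, over every lattice of height $h$, finite or not. If the lattice has a finite basis $B$, then $O(m^2h^2\log(m|B|))$ evaluations suffice, whereas $\Omega(m^2h^2)$ can be necessary. A nested fixpoint of depth $m$ over the subsets of an $n$-element set takes only $O(n^2\log(nm))$ evaluations, which meets the $\Omega(n^2/\log n)$ lower bound of Parys up to logarithmic factors. These bounds do not count the work between evaluations. Using a recent algorithm for nonexpansive maps, we also obtain polynomial running time for lattices with a given finite basis and for arbitrary lattices of bounded height.
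\end{abstract}

\section{Introduction}

Many questions in verification come down to solving finitely many equations over a complete lattice, some of which ask for a least and some for a greatest fixpoint. Model checking the $\mu$-calculus is the standard instance, with sets of states as lattice elements. Program analysis contributes lattices of another kind, such as flat lattices of constants and lattices of subspaces, which are infinite but have only short chains.

Baldan, K\"onig and Padoan~\cite{BKP} characterised the solution of such a system, over any complete lattice, by a parity game. From the game they derived a local algorithm, which they proved correct and, on finite lattices, terminating. The game refers to the right-hand sides only through their values, but a single position can have exponentially or infinitely many moves. It is therefore natural to treat the right-hand sides as black boxes and to ask how many of their values must be inspected.

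For finite lattices, Hausmann and Schr\"oder~\cite{HS} showed that quasi-polynomially many evaluations suffice. For a nested fixpoint of depth $m$ over $\{0,1\}^n$, Arnold, Niwi\'nski and Parys~\cite{ANP} obtained the bound $n^{\log(m/\log n)+O(1)}$, and proved that algorithms of their type cannot be polynomial (see also~\cite{JMT}). For unrestricted algorithms the known lower bound is $\Omega(n^2/\log n)$, due to Parys~\cite{Par}. Recent algorithms for nonexpansive maps in the maximum norm~\cite{CLY,OAI} can be applied to the problem as well. However, they use one coordinate for each element of a basis of the lattice, and a number of bits of precision at least linear in $m$.

We show that the relevant parameter is the \emph{height} of the lattice, and that the nesting depth matters only logarithmically. Consider $m$ equations whose right-hand sides are taken from $k\le m$ black-box functions (\S\ref{se:systems}). General systems have $k=m$ and nested fixpoints have $k=1$. Our main result, Theorem~\ref{th:main}, is that over a lattice of height $h$ with a possibly infinite basis $B$,
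\[
  O\bigl(k^2h^2\,(\log m+\min\{h,\log|B|\})\bigr)
\]
evaluations determine the solution. They also determine winning strategies for both players in the game of~\cite{BKP}.

Finite height is necessary for any bound to exist. Moreover, $k^2h^2/8$ evaluations are needed on some lattices with a basis of polynomial size, so for such bases the result is optimal up to one logarithmic factor (\S\ref{ss:lower}). For nested fixpoints over $\{0,1\}^n$ it gives $O(n^2\log(nm))$, so the lower bound of Parys has the right exponent.

The proof first characterises the solution by \emph{ladders}, which are chains of lattice elements with time stamps (\S\ref{se:ladders}). The central step is a splitting lemma, valid in every lattice of finite height: given conflicting families of candidate lower and upper ladders, some single evaluation refutes a $1/(2kh)$ fraction of one family, whatever its outcome (\S\ref{ss:splitting}). On an infinite lattice there are too many candidates to count. We therefore keep one candidate for each pattern of time stamps and repair it when it is refuted (\S\ref{ss:algorithm}).

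Choosing the evaluations in this way takes exponential time. In \S\ref{se:time} we give a second algorithm, built on~\cite{OAI}, which makes more evaluations. It runs in polynomial time if a finite basis is given, and also on arbitrary lattices of bounded height. The other results do not depend on~\cite{OAI}. Proofs are collected in the appendix.

\section{Preliminaries and Notation}

We write $\interval{n}$ for $\{1,\dots,n\}$. In asymptotic bounds, $\log x$ stands for $\max\{1,\log_2x\}$. Tuples and functions are ordered pointwise.

\begin{definition}[basis, height, rank]
Let $(L,\sle)$ be a complete lattice. A \emph{basis} is a set $B\subseteq L$ such that every element of $L$ is a join of elements of $B$. The lattice has \emph{height at most $h$} if no chain has more than $h+1$ elements. In that case the \emph{rank} $\rk(l)\le h$ of $l\in L$ is the largest number of strict steps in a chain from $\bot$ to $l$. The rank of a tuple is the sum of the ranks of its components.
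\end{definition}

The rank is strictly monotone. A lattice with a finite basis $B$ has height at most $|B|$. If $L$ has height at most $h$, the least and greatest fixpoints of a monotone $f\colon L\to L$ are $\mu f=f^h(\bot)$ and $\nu f=f^h(\top)$.

\begin{example}[lattices of finite height]
\label{ex:lattices}
The powerset of an $n$-element set has height $n$ and a basis of size $n$. The equivalence relations on that set form a lattice of height $n-1$ with a basis of size $\binom n2$. The \emph{flat} lattice over a nonempty set $\Gamma$ consists of $\bot$, $\top$ and the pairwise incomparable elements of $\Gamma$, and has height $2$. For $n\ge2$, the subspaces of $\mathbb{Q}^n$ form a lattice of height $n$ with no finite basis.
\end{example}

Unless stated otherwise, $L$ is a complete lattice of height at most $h$, where $h\ge1$.

\section{Systems of Fixpoint Equations with Black-Box Functions}
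\label{se:systems}

We use the systems of~\cite{BKP}, recording in addition which equations share a right-hand side.

\begin{definition}[system of equations]
A \emph{signature} consists of integers $1\le k\le m$, signs $\eta_1,\dots,\eta_m\in\{\mu,\nu\}$ and a map $\kappa\colon\interval m\to\interval k$. Together with a monotone function $\vec g=(g_1,\dots,g_k)\colon L^m\to L^k$ it defines the system
\[
  x_i=_{\eta_i}g_{\kappa(i)}(x_1,\dots,x_m)\qquad(i\in\interval m).
\]
\end{definition}

The solution is defined by recursion on the number of equations, the last one being outermost.

\begin{definition}[solution, value]
Let $0\le n\le m$ and let $\vec e\colon L^n\to L^k$ be monotone. If $n=0$, the \emph{solution} $\sol(\vec e)\in L^n$ is the empty tuple. Otherwise let $\vec e^l$ be $\vec e$ with its last argument fixed to $l\in L$, and put
\[
  \sol(\vec e)=(\sol(\vec e^s),s),\qquad\text{where }
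  s=\eta_n\bigl(l\mapsto e_{\kappa(n)}(\sol(\vec e^l),l)\bigr).
\]
The \emph{value} of $\vec e$ is $\val(\vec e)=\vec e(\sol(\vec e))\in L^k$.
\end{definition}

\begin{lemmarep}[properties of the value]
\label{le:value}
Let $\vec e,\vec e'\colon L^n\to L^k$ be monotone.
\begin{enumerate}
\item If $n\ge1$, then $\val(\vec e)=\val(\vec e^s)$ for $s=\eta_n(l\mapsto\val(\vec e^l)_{\kappa(n)})$.
\item $\sol(\vec e)_i=\val(\vec e)_{\kappa(i)}$ for all $i\in\interval n$.
\item If $\vec e\sle\vec e'$, then $\val(\vec e)\sle\val(\vec e')$.
\end{enumerate}
\end{lemmarep}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. By item~3 for $n-1$, the map $l\mapsto\val(\vec e^l)$ is monotone, so $s$ exists, and item~1 restates the definition. Item~2 holds for $i=n$ because $s$ is a fixpoint, and for $i<n$ by the inductive hypothesis for $\vec e^s$. Item~3 follows from item~1, the inductive hypothesis and the monotonicity of the operators $\mu$ and $\nu$.
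\end{proof}

It thus suffices to compute $\val(\vec g)$. Every system in the sense of~\cite{BKP} is obtained with $k=m$ and $\kappa$ the identity. For $k=1$, the value is the nested fixpoint $\eta_mx_m.\cdots\eta_1x_1.\,g(x_1,\dots,x_m)$. Reversing the order of $L$ and exchanging $\mu$ with $\nu$ gives the \emph{dual} system, which has the same value.

\begin{definition}[query, observation]
A \emph{query} is a pair $(j,\vec q)\in\interval k\times L^m$. An \emph{observation} is a triple $(j,\vec q,c)$ with $c\in L$. It is \emph{true} for $\vec g$ if $c=g_j(\vec q)$.
\end{definition}

An algorithm knows $L$ and the signature. It learns about $\vec g$ only through \emph{evaluations}, each of which returns $g_j(\vec q)$ for one query $(j,\vec q)$ of its choice. All algorithms are deterministic.

Finally, we recall the \emph{powerset game} of $\vec g$ for a basis $B$. At a position $(b,i)\in B\times\interval m$, player $\exists$ chooses sets $X_1,\dots,X_m\subseteq B$ with $b\sle g_{\kappa(i)}(\bigsqcup X_1,\dots,\bigsqcup X_m)$. Player $\forall$ replies with a position $(b',i')$ such that $b'\in X_{i'}$. A player who cannot move loses. An infinite play is won by $\exists$ exactly when the largest index seen infinitely often has sign $\nu$.

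\begin{theorem}[{game characterisation~\cite[\S6.1]{BKP}}]
\label{th:game}
Player $\exists$ has a winning strategy from $(b,i)$ if and only if $b\sle\sol(\vec g)_i$.
\end{theorem}

\section{Ladders for Systems of Fixpoint Equations}
\label{se:ladders}

In this section we replace the nesting of fixpoints by displacements along a time axis. A $\mu$-variable is read in the past and a $\nu$-variable in the future, and outer variables are read further away. We fix
\[
  H=kh,\qquad N=2H,\qquad D=N^{m+1},\qquad
  w_i=\begin{cases}N^i&\text{if }\eta_i=\nu,\\-N^i&\text{if }\eta_i=\mu.\end{cases}
\]
The $w_i$ are the signed powers used to reduce parity games to mean-payoff games~\cite{Jur98}.

\begin{definition}[filtration]
A \emph{filtration} is a monotone map $x\colon\mathbb Z\to L^k$, with components $x_1,\dots,x_k$. A \emph{jump} of $x$ is a pair $(t,j)$ with $x_j(t-1)\ne x_j(t)$, and $t$ is its \emph{time}. The \emph{window} of $x$ at $t$ is
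\[
  \win xt=\bigl(x_{\kappa(1)}(t+w_1),\dots,x_{\kappa(m)}(t+w_m)\bigr)\in L^m.
\]
\end{definition}

A filtration has at most $h$ jumps in each component, hence at most $H$ in all. We write $x(-\infty)$ and $x(+\infty)$ for its least and greatest values.

\begin{definition}[candidate, ladder]
A \emph{lower candidate} is a filtration $y$ with $y(t)=\bot$ for $t<0$. An \emph{upper candidate} is a filtration $z$ with $z(t)=\top$ for $t>0$. They are called a \emph{lower ladder} and an \emph{upper ladder} for $\vec g$ if, respectively,
\[
  y(t)\sle\vec g(\win y{t-1})\qquad\text{and}\qquad\vec g(\win z{t+1})\sle z(t)
  \qquad\text{for all }t\in\mathbb Z.
\]
\end{definition}

Note that $z$ is an upper ladder exactly when $t\mapsto z(-t)$ is a lower ladder for the dual system.

\begin{example}[iteration and coinduction]
Let $m=k=1$. If $\eta_1=\mu$, the iterates of $g$ form a lower ladder: put $y(t)=g^{r+1}(\bot)$ for $2Nr\le t<2N(r+1)$ and $r\ge0$. If $\eta_1=\nu$, every $l$ with $l\sle g(l)$ gives a lower ladder: put $y(t)=l$ for all $t\ge0$.
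\end{example}

One evaluation can show that a candidate is not a ladder.

\begin{definition}[refutation]
An observation $(j,\vec q,c)$ \emph{refutes}
\begin{itemize}
\item a lower candidate $y$ if, for some $t$, we have $\win y{t-1}\sle\vec q$ and $y_j(t)\nsle c$;
\item an upper candidate $z$ if, for some $t$, we have $\vec q\sle\win z{t+1}$ and $c\nsle z_j(t)$.
\end{itemize}
\end{definition}

By monotonicity, an observation that is true for $\vec g$ refutes no ladder for $\vec g$. The next lemma is proved by sliding one filtration along the time axis until it touches the other.

\begin{lemmarep}[comparison]
\label{le:comparison}
Let $x$ be a lower candidate, let $z$ be an upper candidate, and suppose that $x(t_0)\nsle z(-\infty)$. Then $x$ has a jump $(t,j)$ with $0\le t\le t_0+D$ such that $(j,\win xt,c)$ refutes $z$ for every $c\in L$ with $x_j(t)\sle x_j(t-1)\sqcup c$.
\end{lemmarep}
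\begin{proof}
One of the $H+1$ disjoint intervals $(t_0+aN^m,\,t_0+(a+1)N^m]$, for $0\le a\le H$, contains no jump time of $x$. Let $t_1$ be its left endpoint, so that $t_0\le t_1\le t_0+D$. Put $\bar x(t)=x(\min\{t,t_1\})$. Then $\bar x$ and $x$ agree up to time $t_1+N^m$, and hence $\win{\bar x}t=\win xt$ for $t\le t_1$.

Consider the integers $\rho$ such that $\bar x(t)\sle z(t+\rho)$ for all $t$. The integer $1$ is among them, by the definition of candidates. They are bounded below, since $\bar x(t_0)\nsle z(-\infty)$. Let $\rho$ be the least one. By minimality there are $t$ and $j$ such that, with $u=t+\rho-1$,
\[
  \bar x_j(t)\nsle z_j(u),\qquad\text{whereas}\qquad
  \bar x_j(t-1)\sle z_j(u)\quad\text{and}\quad\win{\bar x}t\sle\win z{u+1}.
\]
So $(t,j)$ is a jump of $\bar x$. Therefore $0\le t\le t_1$, and the three relations hold with $x$ in place of $\bar x$. If $x_j(t)\sle x_j(t-1)\sqcup c$, the first two force $c\nsle z_j(u)$. Together with the third, this says that $(j,\win xt,c)$ refutes $z$.
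\end{proof}

The jump times of a ladder may be exponentially large, but few patterns of times are needed.

\begin{definition}[shape]
A finite set of integers is \emph{$n$-spaced} if it is empty, or if its least element is $0$ and all differences between consecutive elements lie in $\{2N^i\mid i\in\interval n\}$. A \emph{shape} is a set $T\subseteq\mathbb Z\times\interval k$ that has at most $h$ pairs $(t,j)$ for each $j$ and whose set of times is $m$-spaced. A lower candidate \emph{fits} $T$ if all its jumps belong to $T$. An upper candidate $z$ fits $T$ if $t\mapsto z(-t)$ fits $T$ in the dual system.
\end{definition}

All times in a shape lie in $[0,D)$. List the at most $H$ pairs of a shape in lexicographic order. Each pair is described by its component and by the time elapsed since the previous pair, which has $m+1$ possible values. Hence the number of shapes is at most
\begin{equation}
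\label{eq:shapes}
  (k(m+1)+1)^H\le(m+1)^{2H}.
\end{equation}

\begin{theoremrep}[ladder characterisation]
\label{th:ladders}
Every lower ladder $y$ and every upper ladder $z$ for $\vec g$ satisfy
\[
  y(+\infty)\sle\val(\vec g)\sle z(-\infty).
\]
On each side, equality is attained by a ladder that fits some shape.
\end{theoremrep}
\begin{proof}
We first construct the lower ladder. Write $\win yt_{\le n}$ for the first $n$ entries of a window. We prove the following claim by induction on $n\le m$.

\medskip\noindent
\emph{Claim.} For every monotone $\vec e\colon L^n\to L^k$ and every $\vec a\in L^k$ there is a filtration $y$, with an $n$-spaced set of jump times, such that $y(-\infty)=\vec a$, $y(+\infty)=\vec a\sqcup\val(\vec e)$ and
\begin{equation}
\label{eq:weak}
  y(t)\sle y(t-1)\sqcup\vec e(\win y{t-1}_{\le n})\qquad\text{for all }t.
\end{equation}

Condition~\eqref{eq:weak} needs checking only at jump times. For $n=0$, take $y(t)=\vec a$ for $t<0$ and $y(t)=\vec a\sqcup\val(\vec e)$ for $t\ge0$. Now let $n\ge1$, and let $s$ be as in Lemma~\ref{le:value}(1).

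\emph{Case $\eta_n=\nu$.} Take the filtration $y$ provided for $\vec e^s$ and $\vec a$. Its limits are as required, because $\val(\vec e^s)=\val(\vec e)$. Its jump times lie between $0$ and $2(H-1)N^{n-1}\le N^n-1$. So for $t\ge0$ the $n$-th entry of $\win y{t-1}$ is
\[
  y_{\kappa(n)}(t-1+N^n)=y_{\kappa(n)}(+\infty)\sge\val(\vec e)_{\kappa(n)}=s.
\]
Thus~\eqref{eq:weak} for $\vec e^s$ implies~\eqref{eq:weak} for $\vec e$.

\emph{Case $\eta_n=\mu$.} Put $l_0=\bot$ and $\vec a_0=\vec a$, and for $0\le r\le h$ put
\[
  l_{r+1}=\val(\vec e^{l_r})_{\kappa(n)},\qquad
  \vec a_{r+1}=\vec a_r\sqcup\val(\vec e^{l_r}).
\]
The $l_r$ increase and $l_h=s$, so $\vec a_{h+1}=\vec a\sqcup\val(\vec e)$. Also, component $\kappa(n)$ of $\vec a_r$ is above $l_r$. Let $y^r$ be the filtration provided for $\vec e^{l_r}$ and $\vec a_r$. It leads from $\vec a_r$ to $\vec a_{r+1}$.

Discard the indices $r$ with $\vec a_r=\vec a_{r+1}$. If none is left, the constant filtration works. Otherwise we concatenate the remaining pieces, giving piece $r$ a starting time $b_r$. The first piece starts at $0$, and each further piece starts $2N^n$ after the last jump of the preceding shifted piece. Put $y(t)=\vec a$ for $t<0$. For $t\ge0$ put $y(t)=y^r(t-b_r)$, where $r$ is the last remaining index with $b_r\le t$. This filtration has the required limits, its jump times are $n$-spaced, and
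\[
  y(u)\sge y^r(u-b_r)\sge\vec a_r\qquad\text{for all }u\ge b_r-2N^n.
\]
Let $t$ be a jump time in piece $r$. The times $t-1$ and $t-1+w_i$, for $i\le n$, are all at least $b_r-2N^n$. Hence
\[
  y(t-1)\sge y^r(t-b_r-1),\qquad
  \win y{t-1}_{\le n}\sge\bigl(\win{y^r}{t-b_r-1}_{\le n-1},\,l_r\bigr).
\]
Since $y(t)=y^r(t-b_r)$, condition~\eqref{eq:weak} for $y^r$ and $\vec e^{l_r}$ gives~\eqref{eq:weak} for $y$ and $\vec e$. This proves the claim.

\medskip
Apply the claim with $n=m$, $\vec e=\vec g$ and $\vec a=\bot$. We obtain a lower candidate $y$ whose jumps form a shape and with $y(+\infty)=\val(\vec g)$. The ladder inequality is trivial for $t<0$. For $t\ge0$ it follows from~\eqref{eq:weak} by induction, since $y(t-1)\sle\vec g(\win y{t-2})\sle\vec g(\win y{t-1})$. By duality there is an upper ladder $z^*$ that fits a shape and has $z^*(-\infty)=\val(\vec g)$.

Finally, let $y$ be any lower ladder. Then $y_j(t)\sle g_j(\win yt)$ for all $t$ and $j$. If $y(+\infty)\nsle z^*(-\infty)$, Lemma~\ref{le:comparison} gives a true observation $(j,\win yt,g_j(\win yt))$ that refutes $z^*$, which is impossible. So $y(+\infty)\sle\val(\vec g)$. The inequality for upper ladders is dual.
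\end{proof}

\section{Solving Systems of Equations with Few Evaluations}

\subsection{Splitting Queries}
\label{ss:splitting}

By Theorem~\ref{th:ladders}, candidates $y$ and $z$ with $y(+\infty)\nsle z(-\infty)$ cannot both be ladders. We show that one query settles many such conflicts at once.

\begin{lemmarep}[splitting]
\label{le:splitting}
Let $Y$ and $Z$ be finitely supported probability distributions on lower and upper candidates, respectively. Suppose that $y(+\infty)\nsle z(-\infty)$ for all $y$ and $z$ in their supports. Then there is a query $(j,\vec q)$ such that, for every $c\in L$, the observation $(j,\vec q,c)$ refutes candidates of total probability at least $1/(2H)$ under $Y$ or under $Z$.
\end{lemmarep}
\begin{proof}
Suppose not. Then every query $(j,\vec q)$ has a \emph{cheap} answer $c_j(\vec q)$, one that refutes probability less than $1/(2H)$ under both distributions. The maps $c_j$ need not be monotone.

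Choose $D_0\ge0$ such that all $y$ in the support of $Y$ are constant from time $D_0$ on, and put $\Theta=2(D_0+D+1)$. Start with the filtration $x$ that is $\bot$ at negative times and $\top$ at all other times. Repeat the following step as long as possible: choose $0\le t<\Theta$ and $j\in\interval k$ such that $x_j(t)\nsle x_j(t-1)\sqcup c$, where $c=c_j(\win xt)$, and replace the single value $x_j(t)$ by
\[
  x_j(t)\sqcap\bigl(x_j(t-1)\sqcup c\bigr).
\]
The new value is above $x_j(t-1)$ and strictly below the old one. So $x$ remains a lower candidate, and the process stops after at most $kh\Theta=H\Theta$ steps.

For $y$ in the support of $Y$, let $\sigma_y$ count the steps so far whose observation $(j,\win xt,c)$ refuted $y$. We claim the invariant
\begin{equation}
\label{eq:lag}
  y(u-\sigma_y)\sle x(u)\qquad\text{for all }u\in\mathbb Z.
\end{equation}
It holds initially. Consider a step that turns $x$ into $x'$, and let $\sigma$ be the value of $\sigma_y$ before it.
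\begin{itemize}
\item Suppose that $y$ is not refuted. Since $\win y{t-\sigma-1}\sle\win x{t-1}\sle\win xt$, we get $y_j(t-\sigma)\sle c$. Also $y_j(t-\sigma)\sle x_j(t)$, so $y_j(t-\sigma)\sle x'_j(t)$. No other value has changed.
\item Suppose that $y$ is refuted. Then $y(u-\sigma-1)\sle x(u-1)\sle x'(u)$ for all $u$.
\end{itemize}

Now let $x$ be the final filtration. All answers were cheap, so the mean of $\sigma_y$ under $Y$ is at most $H\Theta/(2H)=\Theta/2$. Choose $y$ in the support with $\sigma_y\le\Theta/2$, and put $t_0=\Theta/2+D_0$. By~\eqref{eq:lag} we have $y(+\infty)\sle x(t_0)$. Hence $x(t_0)\nsle z(-\infty)$ for every $z$ in the support of $Z$.

We have $t_0+D<\Theta$, and no further step is possible. So every jump $(t,j)$ of $x$ with $t\le t_0+D$ satisfies $x_j(t)\sle x_j(t-1)\sqcup c_j(\win xt)$. By Lemma~\ref{le:comparison}, every $z$ in the support of $Z$ is refuted by the observation $(j,\win xt,c_j(\win xt))$ at one of these jumps. There are at most $H$ jumps, and each observation refutes probability less than $1/(2H)$ under $Z$. This is a contradiction.
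\end{proof}

The idea is to run a descending iteration with answers that refute few candidates. A lower candidate stays below the iterate if we delay it by one time unit whenever it is refuted. The average delay grows so slowly that the iteration stabilises above one of the candidates. The at most $H$ jumps of the result then refute all the upper candidates. No distributivity or modularity is used.

\subsection{The Algorithm}
\label{ss:algorithm}

The algorithm keeps the set $\mathcal O$ of observations obtained so far. It yields two monotone approximations of $\vec g$:
\[
  g^-_j(\vec p)=\bigsqcup\{c\mid(j,\vec q,c)\in\mathcal O,\ \vec q\sle\vec p\},\qquad
  g^+_j(\vec p)=\bigsqcap\{c\mid(j,\vec q,c)\in\mathcal O,\ \vec p\sle\vec q\}.
\]
We have $\vec g^-\sle\vec g\sle\vec g^+$, and thus $\val(\vec g^-)\sle\val(\vec g)\sle\val(\vec g^+)$. The lower candidates refuted by no element of $\mathcal O$ are exactly the lower ladders for $\vec g^+$. The unrefuted upper candidates are exactly the upper ladders for $\vec g^-$.

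\begin{definition}[pool]
A \emph{lower pool of size $M$} is a finite family of lower candidates, called \emph{entries}, which is maintained as follows while $\mathcal O$ grows.
\begin{enumerate}
\item[(P1)] The entries have positive integer weights, with sum at most $M$.
\item[(P2)] Some entry $y$ satisfies $\val(\vec g^+)\sle y(+\infty)$.
\item[(P3)] A new observation leaves the entries it does not refute unchanged. Each entry it refutes is deleted, or is replaced by a smaller candidate of half the weight.
\end{enumerate}
An \emph{upper pool} is dual: replacements are larger, and some entry $z$ satisfies $z(-\infty)\sle\val(\vec g^-)$.
\end{definition}

With a finite basis we can list all candidates that fit a shape. In general we keep, for each shape, only the greatest unrefuted candidate that fits it.

\begin{lemmarep}[small pools]
\label{le:pools}
Lower and upper pools of size $M=(m+1)^{2H}\,2^{hH}$ can be maintained from $\mathcal O$ alone. If $L$ has a finite basis $B$, the same holds with $M=(m+1)^{2H}(|B|+2)^{2H}$.
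\end{lemmarep}
\begin{proof}
By duality it suffices to treat lower pools.

Fix a shape $T$. The lower ladders for $\vec g^+$ that fit $T$ are closed under pointwise joins, including the empty join. So there is a greatest one, $y_T$. The pool has the entry $y_T$ for each shape $T$. Its weight is initially $2^{hH}$, and is halved whenever a new observation refutes it.

An observation that does not refute $y_T$ leaves it unchanged, and one that does makes it strictly smaller. This gives (P3). The candidate $y_T$ is determined by its values at the at most $H$ pairs in $T$, and each of these values can decrease at most $h$ times. So the weight is halved at most $hH$ times, and (P1) follows from~\eqref{eq:shapes}. Theorem~\ref{th:ladders}, applied to $\vec g^+$, gives (P2).

If $B$ is finite, start instead with all lower candidates that fit a shape, each of weight $1$, and delete the refuted ones. Then (P3) is clear and (P2) follows as before. It remains to count. Given the shape, each component of a candidate is a sequence $l_1\sle\dots\sle l_r$ with $r\le h$. We encode it by a word. For $a=1,\dots,r$ in turn, append basis elements below $l_a$, each strictly increasing the join of those written so far, until this join is $l_a$; then append a separator. The word has at most $h$ basis elements and at most $h$ separators. After padding with blanks, there are at most $(|B|+2)^{2h}$ words for each of the $k$ components. With~\eqref{eq:shapes} this gives (P1).
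\end{proof}

To compute the whole value at once, we search for its rank. For $0\le r\le H$, let $\alpha_r$ be the total weight of the lower entries with $\rk(y(+\infty))\ge r$. Let $\beta_r$ be the total weight of the upper entries with $\rk(z(-\infty))\le r$. Put
\[
  W_r=\alpha_r\beta_r,\qquad\Psi=\sum_{r<r'}W_rW_{r'}.
\]
We write $W_{<\rho}$ for $\sum_{r<\rho}W_r$, and similarly for other ranges. The algorithm starts with $\mathcal O=\emptyset$ and repeats the following steps while $\Psi>0$.
\begin{enumerate}
\item Choose $\rho\in\interval H$ maximising $W_{<\rho}W_{\ge\rho}$.
\item Define a distribution $Y$ by drawing $r\ge\rho$ proportionally to $W_r$, and then an entry counted in $\alpha_r$ proportionally to its weight. Define $Z$ in the same way from $r<\rho$ and $\beta_r$.
\item Evaluate the query given by Lemma~\ref{le:splitting} for $Y$ and $Z$. Add the observation to $\mathcal O$ and update both pools.
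\end{enumerate}
It then returns $\sol(\vec g^-)$.

\begin{theoremrep}[solving with few evaluations]
\label{th:main}
Let $L$ be a complete lattice of height at most $h$, with a possibly infinite basis $B$. On a system of $m$ equations with $k$ functions, the algorithm, run with the smaller pools of Lemma~\ref{le:pools}, stops after
\[
  O\bigl(k^2h^2\,(\log m+\min\{h,\log|B|\})\bigr)
\]
evaluations. At that point $\sol(\vec g^-)=\sol(\vec g)=\sol(\vec g^+)$.
\end{theoremrep}
\begin{proof}
Consider an iteration. We first show that
\begin{equation}
\label{eq:cut}
  W_{<\rho}W_{\ge\rho}\ge\Psi/4.
\end{equation}
Let $W=\sum_rW_r$, and choose a median $r_0$, so that $W_{\le r_0}\ge W/2$ and $W_{\ge r_0}\ge W/2$. Every pair $r<r'$ has $r<r_0$ or $r'>r_0$. Therefore
\[
  \Psi\le W_{<r_0}W+W_{>r_0}W\le2\,W_{<r_0}W_{\ge r_0}+2\,W_{\le r_0}W_{>r_0},
\]
and~\eqref{eq:cut} follows from the choice of $\rho$. In particular $Y$ and $Z$ are well defined. All $y$ and $z$ in their supports satisfy $\rk(y(+\infty))\ge\rho>\rk(z(-\infty))$, so Lemma~\ref{le:splitting} applies.

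We mark quantities after the update by a prime. By (P3), no $\alpha_r$ or $\beta_r$ increases, and so no $W_r$ does. Suppose that the observation refutes probability at least $1/(2H)$ under $Y$; the case of $Z$ is symmetric. Let $\delta_r$ be the weight of the refuted entries counted in $\alpha_r$. By the definition of $Y$,
\[
  \sum_{r\ge\rho}\delta_r\beta_r\ge\frac{W_{\ge\rho}}{2H}.
\]
By (P3) we have $\alpha'_r\le\alpha_r-\delta_r/2$. Hence $W'_{\ge\rho}\le(1-\frac1{4H})W_{\ge\rho}$. No term of $\Psi$ increases, and the terms with $r<\rho\le r'$ sum to $W_{<\rho}W_{\ge\rho}$. Using~\eqref{eq:cut},
\[
  \Psi-\Psi'\ge\frac{W_{<\rho}W_{\ge\rho}}{4H}\ge\frac{\Psi}{16H}.
\]
By (P1), $\Psi$ is an integer, initially at most $(H+1)^2M^4$. So there are at most $1+16H\ln((H+1)^2M^4)$ iterations, each with one evaluation. Lemma~\ref{le:pools} gives
\[
  \log M=O\bigl(H(\log m+\min\{h,\log|B|\})\bigr),
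\]
which proves the bound.

By (P2), $W_r>0$ whenever $\rk(\val(\vec g^-))\le r\le\rk(\val(\vec g^+))$. When $\Psi=0$, at most one $W_r$ is positive, so these two ranks are equal. Since the rank is strictly monotone, $\val(\vec g^-)=\val(\vec g)=\val(\vec g^+)$. By Lemma~\ref{le:value}(2), the three solutions coincide.
\end{proof}

The proof shows that every evaluation multiplies $\Psi$ by at most $1-1/(16H)$. Since the final approximations have the same solution, they also settle the game.

\begin{corollaryrep}[solving the game]
The evaluations made in Theorem~\ref{th:main} determine, for every position $(b,i)$ of the powerset game of $\vec g$, the winner and a winning strategy.
\end{corollaryrep}
\begin{proof}
The games of $\vec g^-$, $\vec g$ and $\vec g^+$ differ only in the moves of $\exists$, which increase in this order. The first and the last game depend only on $\mathcal O$. If $b\sle\sol(\vec g)_i$, then $\exists$ wins the game of $\vec g^-$ by Theorems~\ref{th:game} and~\ref{th:main}, and her strategy also wins the game of $\vec g$. Otherwise she does not win the game of $\vec g^+$. By determinacy of parity games~\cite{Zie}, $\forall$ has a winning strategy there, and it also wins the game of $\vec g$.
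\end{proof}

\begin{example}[nested fixpoints]
Consider a nested fixpoint of depth $m$ over the lattices of Example~\ref{ex:lattices}. Over the subsets of an $n$-element set, or the equivalence relations on it, $O(n^2\log(nm))$ evaluations suffice. Over the subspaces of $\mathbb Q^n$ the bound is $O(n^3+n^2\log m)$.
\end{example}

\subsection{Lower Bounds}
\label{ss:lower}

We first observe that the hypothesis of finite height cannot be weakened, for any lattice.

\begin{propositionrep}[finite height is necessary]
If a complete lattice contains a chain of $n+1$ elements, then solving a single least fixpoint equation over it requires at least $n$ evaluations in the worst case.
\end{propositionrep}
\begin{proof}
We may assume that the chain is $\bot=c_0\sqsubset\dots\sqsubset c_n=\top$. Let $\iota(x)$ be the largest $i$ with $c_i\sle x$. For $0\le a\le n$, put $f_a(x)=c_{\iota(x)}$ if $\iota(x)\in\{a,n\}$, and $f_a(x)=c_{\iota(x)+1}$ otherwise. Each $f_a$ is monotone, and $\mu f_a=c_a$. An evaluation distinguishes $f_n$ from at most one of $f_0,\dots,f_{n-1}$. So $n$ evaluations are needed on input $f_n$.
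\end{proof}

The factor $k^2h^2$ in Theorem~\ref{th:main} is needed already with one alternation. The argument adapts the idea of Parys~\cite{Par}: a hidden word is uncovered letter by letter, in a hidden order.

\begin{theoremrep}[quadratic lower bound]
\label{th:lower}
Let $k,n\ge1$ and $m\ge2k$. There is a signature with $m$ equations and $k$ functions for which every algorithm needs, in the worst case,
\begin{enumerate}
\item at least $k^2h^2/8$ evaluations over a certain lattice of height $h=2n$ with a basis of size $O(k^2h^3)$;
\item $\Omega(k^2n^2/\log(kn))$ evaluations over the powerset of an $n$-element set.
\end{enumerate}
\end{theoremrep}
\begin{proof}
Take the $k$ equations $\vec x=_\mu\vec g(\vec x,\vec y)$, followed by the $k$ equations $\vec y=_\nu\vec g(\vec x,\vec y)$, followed by $m-2k$ equations whose variables $\vec g$ ignores. By Beki\'c's principle~\cite{AN}, consecutive equations of equal sign are solved by the simultaneous fixpoint of that sign. So the value is $\nu\vec y.\,\mu\vec x.\,\vec g(\vec x,\vec y)$, computed in $L^k$. We even allow an evaluation to return all of $\vec g(\vec x,\vec y)$. Let $p=kn$.

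Item~2 is now the theorem of Parys~\cite{Par} that evaluating an expression with one $\mu$ and one $\nu$ over $\{0,1\}^p$ requires $\Omega(p^2/\log p)$ queries.

For item~1, let $F$ be the flat lattice over a set $\Gamma$ of $p(p+1)+2$ letters, and let $L=F^n$. It has height $2n$ and a basis of size $n|\Gamma|$, and $L^k=F^p$. An \emph{instance} consists of a word $\vec a\in\Gamma^p$ and an enumeration $e_1,\dots,e_p$ of $\interval p$. For $0\le r\le p$, let $\vec u^r$ agree with $\vec a$ at the positions $e_1,\dots,e_r$ and be $\top$ elsewhere. Put $\vec u^{p+1}=\vec u^p=\vec a$. Let $r(\vec y)$ be the largest $r\le p$ with $\vec y\sle\vec u^r$. Let $\varphi(\vec x)_i$ be $\top$ if $a_j\sle x_j$ for all $j<i$, and $\bot$ otherwise. Define
\[
  \vec g(\vec x,\vec y)=
  \begin{cases}
    \vec x\sqcup\bigl(\varphi(\vec x)\sqcap\vec u^{r(\vec y)+1}\bigr)&\text{if }\vec a\sle\vec y,\\
    \bot&\text{otherwise.}
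  \end{cases}
\]
This function is monotone, since $r(\vec y)$ decreases as $\vec y$ grows and $\vec u^r$ decreases as $r$ grows. Iterating $\vec g(-,\vec u^r)$ from $\bot$ writes out $\vec u^{r+1}$ from left to right. Hence $\mu\vec x.\,\vec g(\vec x,\vec u^r)=\vec u^{r+1}$, and iterating from $\vec u^0=\top$ shows that the value is $\vec a$.

We describe an adversary for the first $p(p+1)/2-1$ queries. At any moment it has \emph{fixed} some positions $e_1,\dots,e_r$ and their letters, and it keeps a nonempty set $C$ of unfixed positions. Initially $r=0$ and $C=\interval p$. An instance is \emph{alive} if it agrees with the fixed data, has $e_{r+1}\in C$, and at each unfixed position uses a letter that no query has contained at that position. A query excludes at most two letters per position, so at least two always remain. The adversary ensures that all alive instances agree with all its answers.

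Given a query $(\vec x,\vec y)$, it first excludes the letters of the query at the unfixed positions. At such a position $i$, we then have $a_i\sle x_i$ only if $x_i=\top$, and likewise for $\vec y$. So $\varphi(\vec x)$ and the truth of $\vec a\sle\vec y$ are the same in all alive instances. If $\vec a\nsle\vec y$, the answer is $\bot$. Otherwise $\vec y$ is $\top$ at all unfixed positions, so $r(\vec y)\le r$ is also the same in all alive instances. Their answers can then differ only at a position $i\in C$ with $\varphi(\vec x)_i=\top$ and $x_i\ne\top$. There is at most one such $i$, because $\varphi(\vec x)$ is $\bot$ after it. If there is one, the adversary acts as follows.
\begin{itemize}
\item If $|C|>1$, it removes $i$ from $C$.
\item If $C=\{i\}$, it fixes $e_{r+1}=i$ and a remaining letter $a_i$, increases $r$, and resets $C$ to the set of all unfixed positions.
\end{itemize}
All instances that are still alive now give the same answer, which the adversary returns.

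Passing from $r$ to $r+1$ takes at least $p-r$ queries. So after fewer than $p(p+1)/2$ queries some position is unfixed, and two alive instances have different values. Finally, $p(p+1)/2\ge k^2h^2/8$.
\end{proof}

An algorithm for general systems also solves those with shared right-hand sides. Taking $k=\lfloor m/2\rfloor$ therefore gives the lower bound $\Omega(m^2h^2)$ for general systems of $m\ge2$ equations. On the same lattices, Theorem~\ref{th:main} gives $O(m^2h^2\log(mh))$.

\section{Solving Systems of Equations in Polynomial Time}
\label{se:time}

The pools are exponentially large, so Theorem~\ref{th:main} does not give a polynomial running time. For that we use the following result of OpenAI~\cite{OAI}, in the form proved in~\cite[\S3.3]{LXF} (see also~\cite{Fea}).

\begin{theorem}[nonexpansive maps~\cite{OAI,LXF}]
\label{th:nonexp}
Let $\Phi\colon[-1,1]^n\to[-1,1]^n$ be nonexpansive in the maximum norm, and be given by an oracle that evaluates it at dyadic points to any requested precision. A dyadic point $\tau$ with $\|\Phi(\tau)-\tau\|_\infty\le2^{-q}$ can be found deterministically in time polynomial in $n$ and $q$.
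\end{theorem}

We count evaluations, binary joins and meets, and comparisons in $L$ as single steps. Theorem~\ref{th:nonexp} lets us assign time stamps to any finite stock of lattice elements. Let $P\subseteq\interval k\times L$ be finite and nonempty. For $\tau\in\mathbb R^P$ put
\[
  x^\tau_j(t)=\bigsqcup\{a\mid(j,a)\in P,\ \tau_{(j,a)}\le t\}.
\]

\begin{lemmarep}[time stamps]
\label{le:stamps}
In time polynomial in $m$, $h$ and $|P|$, one can compute $\tau\in\mathbb N^P$ such that the filtration $x=x^\tau$ satisfies:
\begin{enumerate}
\item $x(D)\sle\val(\vec g)$;
\item $a\nsle g_j(\win x{\tau_p-1})$ for all $p=(j,a)\in P$ with $\tau_p>0$.
\end{enumerate}
\end{lemmarep}
\begin{proof}
Let $R$ be the least power of two greater than $2D$. For real $\tau$ and $p=(j,a)$, let $\Phi(\tau)_p$ be
\[
  \inf\{t\in\mathbb R\mid a\sle g_j(\win{x^\tau}t)\}\in\mathbb R\cup\{\pm\infty\},
\]
clipped to $[0,R]$. The infimum equals
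\[
  \min_{(A_1,\dots,A_m)}\ \max\{\tau_{(\kappa(i),a')}-w_i\mid i\in\interval m,\ a'\in A_i\},
\]
where the minimum ranges over the sets $A_i$ with $\{\kappa(i)\}\times A_i\subseteq P$ and $a\sle g_j(\bigsqcup A_1,\dots,\bigsqcup A_m)$. Hence $\Phi$ is a nonexpansive self-map of $[0,R]^P$. It can be evaluated exactly in polynomial time, since $\win{x^\tau}t$ changes only at the $m|P|$ times $\tau_{p'}-w_i$. As $\log R=O(m\log N)$, Theorem~\ref{th:nonexp} gives, after rescaling, a point $\tau'$ with $\|\Phi(\tau')-\tau'\|_\infty<1/(|P|+1)$ in polynomial time.

We round it to an exact fixpoint. Consider the offsets $\theta=i/(|P|+1)$ for $0\le i\le|P|$. For each $p$, at most one of them has $\lfloor\tau'_p+\theta\rfloor\ne\lfloor\Phi(\tau')_p+\theta\rfloor$. Choose an offset for which this happens for no $p$, and put $\tau_p=\lfloor\tau'_p+\theta\rfloor$. The map $t\mapsto\lfloor t+\theta\rfloor$ fixes the integers and commutes with minima, maxima and integer translations. So it commutes with $\Phi$, and $\Phi(\tau)=\tau$.

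If $\tau_p>0$, the infimum for $p$ is at least $\tau_p$, which gives item~2. If $\tau_p<R$, it is at most $\tau_p$, so $a\sle g_j(\win x{\tau_p})$. Consequently
\[
  x_j(t)\sle x_j(t-1)\sqcup g_j(\win xt)\qquad\text{for all $j$ and all integers }t\le2D.
\]
By Theorem~\ref{th:ladders} there is an upper ladder $z$ with $z(-\infty)=\val(\vec g)$. If item~1 failed, Lemma~\ref{le:comparison} with $t_0=D$ would give a true observation refuting $z$, which is impossible.
\end{proof}

If the stock contains a basis in each component, one application solves the system. Otherwise we start from $\top$ and refine the stock, using the failures recorded in item~2.

\begin{theoremrep}[running time]
\label{th:time}
A system of $m$ equations with $k$ functions can be solved
\begin{enumerate}
\item in time polynomial in $m$ and $|B|$, given a finite basis $B$ of $L$;
\item in time $m^{O(1)}(2kh)^{O(h)}$, given only $\bot$, $\top$ and a bound $h$ on the height of $L$.
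\end{enumerate}
\end{theoremrep}
\begin{proof}
For the analysis, fix a lower ladder $y$ for $\vec g$ that fits a shape $T$ and has $y(+\infty)=y(D)=\val(\vec g)$. A \emph{cover} in $P$ assigns to each $(t,j)\in T$ a set $A_{t,j}$ with $\{j\}\times A_{t,j}\subseteq P$ and $y_j(t)\sle\bigsqcup A_{t,j}$. Let $\tau$ and $x$ be as in Lemma~\ref{le:stamps}, and put $c_p=g_j(\win x{\tau_p-1})$ for $p=(j,a)\in P$.

\medskip\noindent
\emph{Claim.} If $x(D)\ne\val(\vec g)$, then for every cover there are $(t,j)\in T$ and $a\in A_{t,j}$ with $y_j(t)\sle c_{(j,a)}$ and $a\nsle c_{(j,a)}$.

\medskip
Let $\sigma\ge0$ be least such that $\tau_{(j,a)}\le t+\sigma$ for all $(t,j)\in T$ and $a\in A_{t,j}$. Since $y$ fits $T$, we have $y(u)\sle x(u+\sigma)$ for all $u$. If $\sigma=0$, then $\val(\vec g)\sle x(D)$, and Lemma~\ref{le:stamps}(1) gives equality, contrary to the assumption. So $\sigma>0$, and some $(t,j)\in T$ and $a\in A_{t,j}$ satisfy $\tau_{(j,a)}=t+\sigma>0$. Then
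\[
  y_j(t)\sle g_j(\win y{t-1})\sle g_j(\win x{t+\sigma-1})=c_{(j,a)},
\]
while $a\nsle c_{(j,a)}$ by Lemma~\ref{le:stamps}(2). This proves the claim.

For item~1, take $h=|B|$ and $P=\interval k\times B$. Let $A_{t,j}$ consist of the basis elements below $y_j(t)$. The conclusion of the claim is impossible for this cover, so $x(D)=\val(\vec g)$.

For item~2, start with $P=\interval k\times\{\top\}$ and perform $hH+1$ rounds. In each round apply Lemma~\ref{le:stamps}, record $x(D)$, and add $(j,a\sqcap c_p)$ to $P$ for each $p=(j,a)$ present at the start of the round. Return the join of the recorded tuples, all of which are below $\val(\vec g)$.

To see that one of them equals $\val(\vec g)$, we follow a cover by singletons, initially all $\{\top\}$. After a round with $x(D)\ne\val(\vec g)$, the claim lets us replace one of its elements $a$ by the strictly smaller $a\sqcap c_{(j,a)}$. The result is a cover in the new stock. Since $|T|\le H$, this can happen at most $hH$ times.

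Finally, each element of the stock arises from some $(j,\top)$ by at most $h$ strict decreases in distinct rounds, and is determined by $j$ and these rounds. So $|P|\le k(hH+2)^h=(2kh)^{O(h)}$ throughout.
\end{proof}

\section{Conclusion}

The solution of a system of fixpoint equations, and the game of~\cite{BKP}, can be determined with a bounded number of evaluations exactly when the lattice has finite height. The bound is then polynomial in the height and in the number of equations.

Ladders are a form of progress measure. Such measures were introduced for parity games in~\cite{Jur00} and carried over to equation systems in~\cite{HSC,BKMP}. The quasi-polynomial algorithms of~\cite{HS,ANP,JMT} rely on universal trees or graphs, which accommodate all shapes in one structure, and the lower bound of~\cite{ANP} concerns algorithms of that kind. Our algorithm keeps the shapes apart and lets the answers change their weights, following the halving and weighted majority methods of online learning~\cite{LW}.

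The closest antecedent of Lemma~\ref{le:splitting} is the balanced point theorem of Chen, Li and Yannakakis~\cite{CLY}, from which we took the idea of a query that eliminates many candidates whatever its answer. They find an $\varepsilon$-fixed point of a nonexpansive map on $[0,1]^n$ with $O(n\log(1/\varepsilon))$ queries. Applied to the map in the proof of Lemma~\ref{le:stamps}, this already yields a polynomial number of evaluations for a finite basis, namely $mk^2|B|^2$ up to logarithmic factors. Theorem~\ref{th:main} replaces the factor $m$ by $\log m$ and the size of the basis by the height, and it needs no finite basis. Similarly, Theorem~\ref{th:time}(1) is a black-box version of the reduction by which~\cite{OAI} gives polynomial time for parity games~\cite{Com}. The new step in that theorem is the refinement in item~2, which dispenses with the basis.

We have not determined the exact number of evaluations. For bases of polynomial size, the upper and lower bounds differ by one logarithmic factor, and for powersets by two. For arbitrary lattices they differ by a factor $O(h+\log m)$, so the exponent of the height lies between $2$ and $3$. We also leave open whether running time polynomial in both $h$ and $m$ is possible without a small basis. Lattices of subspaces are a natural test case for both questions.

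\end{document}
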